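\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inv}{^{-1}}
\newcommand{\wtimes}{\mathbin{\overline\otimes}}

\begin{document}

\title[Landstad duality for partial actions]{Landstad duality for partial
actions of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

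\begin{abstract}
Quigg and Raeburn used the dual coaction to characterise reduced crossed
products by partial actions of discrete groups. We extend their theorem to all
locally compact groups, for full as well as reduced crossed products, and
determine how much of the partial action can be recovered. A new condition on
the spectral subspaces is needed, which we call local saturation. For separable
systems this condition alone is necessary and sufficient for the stabilised
coaction to be dual to a partial action. It follows that Arveson's spectral
algebras are stably crossed products by partial actions of $\R$.
\end{abstract}

\maketitle

\section*{Introduction}

Landstad proved that a $C^*$-algebra $B$ is a reduced crossed product by an
action of a locally compact group $G$ exactly when there are a coaction $\delta$
of $G$ on $B$, normal in present terminology, and a strictly continuous unitary
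representation $m$ of $G$ in $M(B)$ with $\delta(m_s)=m_s\otimes s$ \cite{lan}.
Kaliszewski and Quigg later treated full crossed products \cite{kq}. Building on
Exel's work on circle actions \cite{exe:circle}, Quigg and Raeburn found the
corresponding theorem for partial actions, in which $m$ becomes a partial
representation in $B^{**}$ \cite[Theorem 4.1]{qr}. Their group has to be
discrete. In that case the spectral subspaces of $\delta$ form a Fell bundle
inside $B$, and the problem is to recognise this bundle. For other groups there
may be no such bundle, and there may be many.

Here we remove the restriction on the group. Let $M_s$ be the set of multipliers
$x$ of $B$ with $\delta(x)=x\otimes s$, and let $R_s$ be the closed right ideal
$M_sB$. We call $\delta$ \emph{locally saturated} if the elements which belong
to $R_s$ for all $s$ near the identity are dense in $B$. Our main theorem says
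that a coaction of an arbitrary locally compact group is dual to a partial
action if and only if it is locally saturated and there is a continuous partial
representation $m$ in $B^{**}$ such that $\delta(m_s)=m_s\otimes s$ and $m_s$
implements an isomorphism of $R_{s\inv}$ onto $R_s$. No separability is
required. We then show that, when $G$ is second countable and $B$ is separable,
$m$ need not be postulated if one is willing to stabilise: the coaction on
$B\otimes\K(\ell^2)$ is dual to a partial action if and only if $\delta$ is
locally saturated.

The closest earlier work for non-discrete groups concerns Fell bundles. For
abelian $G$, Exel characterised the coactions which come from Fell bundles by
the existence of a dense, relatively continuous set of integrable elements
\cite{exe:spectral}, and Buss and Meyer classified the possible bundles
\cite{bm}. Buss proved that dual coactions are integrable for every $G$, and
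proposed extending the rest of the theory to non-abelian groups \cite{bus:int}.
Once a Fell bundle is given, it is known to be close to a partial action. A
second countable bundle comes stably from a twisted partial action
\cite{exe:twist}; Sehnem removed the twist for countable discrete groups (see
\cite[Chapter 27]{exe:book}); and Abadie, Buss and Ferraro showed that every
bundle is strongly equivalent to that of a partial action \cite{abf}. Our two
characterisations assume neither a bundle nor any integrability.

\medskip

We fix our conventions in \S1. In \S2 we study the right ideals $R_s$, and show
that they can be computed from any Fell bundle to which $\delta$ is dual. In \S3
we classify these bundles by modules of multipliers of the bimodule
$B\otimes L^2(G)$. This is a non-abelian counterpart of the classification in
\cite{bm}, and is our tool for constructing bundles.

The main result is Theorem \ref{duality}. The data $(B,\delta,m)$ turn out not
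to determine the partial action, but Theorem \ref{unique} shows that there is a
largest solution, and identifies all the others. The stable characterisation is
Theorem \ref{stable}. In the last section we apply it to Arveson's continuous
analogues of the Cuntz algebras, and show by examples that our hypotheses cannot
be omitted.

\section{Partial actions and the dual coaction}

Throughout, $G$ is a locally compact group with left Haar measure and modular
function $\Delta$. If $X$ is a set of operators and $Y$ is a set of operators or
vectors, then $XY$ means the \emph{closed linear span} of the products.

For Fell bundles ($C^*$-algebraic bundles) we refer to \cite{fd}. Let
$\{B_s\}_{s\in G}$ be Banach spaces, and let $\Gamma$ be a vector space of
sections whose values are dense in each fibre, such that $s\mapsto\|f(s)\|$ is
continuous for $f\in\Gamma$. We shall use two facts.
\begin{itemize}
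\item[(B1)] Exactly one topology makes the disjoint union $\B$ of the $B_s$ a
Banach bundle for which the sections in $\Gamma$ are continuous. Continuity of
the algebraic operations of a Fell bundle need only be checked on $\Gamma$
\cite[II.13.18, VIII.2.4, VIII.3.2]{fd}.
\item[(B2)] The sections $\phi f$, with $\phi\in C_c(G)$ and $f\in\Gamma$, span
a dense subspace of $C_c(\B)$ for the inductive limit topology
\cite[II.14.6]{fd}.
\end{itemize}

\begin{defn}[\cite{exe:twist,aba}]
A \emph{partial action} $\alpha$ of $G$ on a $C^*$-algebra $A$ is a family of
isomorphisms $\alpha_s\colon D_{s\inv}\to D_s$ between closed ideals of $A$ such
that
\begin{enumerate}
\item $D_e=A$, and $\alpha_{st}$ extends $\alpha_s\alpha_t$;
\item each $a\in D_s$ is the value at $s$ of a continuous function
$h\colon G\to A$ with $h(t)\in D_t$ for all $t$;
\item $(s,a)\mapsto\alpha_s(a)$ is continuous on $\{(s,a):a\in D_{s\inv}\}$.
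\end{enumerate}
\end{defn}

The subspace $\B_\alpha=\{(a,s):a\in D_s\}$ of $A\times G$ is then a Fell
bundle, with
\[
(a,s)(b,t)=(\alpha_s(\alpha_{s\inv}(a)b),st),\qquad
(a,s)^*=(\alpha_{s\inv}(a^*),s\inv).
\]
The crossed products are $A\times_\alpha G=C^*(\B_\alpha)$ and
$A\times_{\alpha,r}G=C^*_r(\B_\alpha)$.

A \emph{partial representation} of $G$ is a family $\{m_s\}$ of partial
isometries whose range projections commute, and which satisfy
\begin{equation}\label{partrep}
m_e=1,\qquad m_s^*=m_{s\inv},\qquad m_sm_t=m_sm_s^*m_{st}.
\end{equation}
This is one of the equivalent forms of the definition in \cite[\S1]{qr}.

A \emph{coaction} of $G$ on $B$ is an injective nondegenerate homomorphism
$\delta\colon B\to M(B\otimes C^*(G))$ such that
$(\delta\otimes\iota)\circ\delta=(\iota\otimes\delta_G)\circ\delta$, where
$\delta_G(s)=s\otimes s$, and $\delta(B)(1\otimes C^*(G))=B\otimes C^*(G)$. We
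realise $B^{**}$ and $W^*(G)=C^*(G)^{**}$ as von Neumann algebras on Hilbert
spaces $H$ and $H_G$, and also write $\delta$ for the normal extension
$B^{**}\to B^{**}\wtimes W^*(G)$. On $L^2(G,H)=H\otimes L^2(G)$ we have the
normal representation $j=(\iota\otimes\lambda)\circ\delta$ of $B^{**}$, where
$\lambda$ is the left regular representation, the action of $C_0(G)$ by
multiplication, and the unitaries
\[
(\rho_s\zeta)(t)=\Delta(s)^{1/2}\zeta(ts),
\]
which commute with $j(B^{**})$. The $C^*$-algebra
\[
C=j(B)C_0(G)=C_0(G)j(B)
\]
is the crossed product $B\times_\delta G$, and $\hat\delta_s=\ad\rho_s$ is a
continuous action on $C$. The coaction is \emph{normal} if $j$ is faithful on
$B$. In general $j(B)$ carries a normal coaction, the \emph{normalisation},
which has the same crossed product \cite{qui}. The coaction is \emph{maximal} if
the canonical surjection of $C\times_{\hat\delta}G$ onto $B\otimes\K(L^2(G))$ is
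injective \cite{ekq}.

The fibres $B_s$ of a Fell bundle $\B$ embed in $M(C^*(\B))$, and the dual
coaction on $C^*(\B)$ sends $x\in B_s$ to $x\otimes s$. It is maximal, and the
regular representation $\Lambda\colon C^*(\B)\to C^*_r(\B)$ is its
normalisation; see \cite{be}.

\begin{defn}\label{dual}
A coaction $\delta$ on $B$ is \emph{dual to} $\B$ if there is an equivariant
surjection $\pi\colon C^*(\B)\to B$ with $\ker\pi\subset\ker\Lambda$. It is
\emph{dual to a partial action} $\alpha$ if it is dual to $\B_\alpha$.
\end{defn}

This allows us to handle full, reduced and intermediate crossed products at the
same time.

\section{Spectral subspaces and spectral bundles}

From now on $\delta$ is a coaction of $G$ on $B$. For $s\in G$ and $V\subset G$
put
\[
M_s=\{x\in M(B):\delta(x)=x\otimes s\},\qquad R_s=M_sB,\qquad
R_V=\bigcap_{t\in V}R_t,
\]
and let $p_s$ be the projection onto $R_sH=M_sH$.

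\begin{defn}
The coaction $\delta$ is \emph{locally saturated} if the union of the $R_V$,
over all neighbourhoods $V$ of $e$, is dense in $B$.
\end{defn}

Any closed right ideal $R$ of $B$ satisfies
\begin{equation}\label{open}
R=\{b\in B:bH\subset RH\},
\end{equation}
because for such $b$ we have $e_ib\to b$ weakly when $\{e_i\}$ is an approximate
identity for $R\cap R^*$. In particular $R_s=\{b\in B:p_sb=b\}$. If $y\in M_t$,
then $yM_s\subset M_{ts}$ and $y^*M_{ts}\subset M_s$, so
\begin{equation}\label{shift}
yp_s=p_{ts}y\quad\text{for }y\in M_t.
\end{equation}
Now $p_s$ is the strong limit of an approximate identity for
$M_sM_s^*\subset M_e$. Hence the $p_s$ are commuting projections in $B^{**}$,
and $\delta(p_s)=p_s\otimes1$.

\begin{defn}
A \emph{spectral bundle} for $\delta$ is a Fell bundle $\B$ whose fibres are
closed subspaces $B_s\subset M_s$, with the operations and norm of $M(B)$, such
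that the map $\B\to M(B)$ is strictly continuous and the strict integrals
$\int f$, for $f\in C_c(\B)$, form a dense subspace of $B$.
\end{defn}

If $y\colon G\to B^{**}$ is bounded, compactly supported and strongly
measurable, we define
\[
S_y\colon H\to L^2(G,H),\qquad (S_yh)(t)=y(t)h.
\]
Since $j(x)=x\otimes\lambda_s$ for $x\in M_s$, sections $f,g\in C_c(\B)$ of a
spectral bundle satisfy
\begin{equation}\label{conv}
\textstyle j(\int f)S_g=S_{f*g},\qquad
S_f^*\rho_sS_g=\Delta(s)^{1/2}(f^**g)(s).
\end{equation}

\begin{prop}\label{between}
The coaction $\delta$ is dual to a Fell bundle $\B$ if and only if $\B$ is
isomorphic to a spectral bundle. In that case $B$ is equivariantly isomorphic to
$C^*_r(\B)$ if $\delta$ is normal, and to $C^*(\B)$ if $\delta$ is maximal.
\end{prop}

\begin{proof}
Let $\pi$ be as in Definition \ref{dual}. Its extension to multipliers maps
$B_s$ into $M_s$, and is isometric on $B_s$ because $\Lambda$ is. So it carries
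$\B$ onto a spectral bundle.

Conversely, if $\B$ is a spectral bundle, then $f\mapsto\int f$ extends to an
equivariant surjection $\pi\colon C^*(\B)\to B$. By \eqref{conv} and continuity,
\[
S_f^*j(\pi(c))S_g=\langle f,\Lambda(c)g\rangle_{B_e}\quad\text{for }c\in C^*(\B),
\]
where the inner product is that of $L^2(\B)$. Thus
$\ker\pi\subset\ker(j\circ\pi)\subset\ker\Lambda$, and $\delta$ is dual to $\B$.
Since $\Lambda$ is the normalisation and $\pi$ is equivariant, we also have
$\ker\Lambda\subset\ker(j\circ\pi)$. So $\pi$ induces an isomorphism of the
normalisations, which settles the normal case. It therefore induces isomorphisms
of the crossed products and of the double crossed products. If $\delta$ is
maximal, the last of these is $\pi\otimes\iota$, and $\pi$ is injective.
\end{proof}

For a spectral bundle we write $D_s$ for the ideal $B_sB_s^*$ of $B_e$, and
$D_V=\bigcap_{t\in V}D_t$. Although $M_s$ is usually much larger than $B_s$, the
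two generate the same right ideal.

\begin{lem}\label{support}
Let $\B$ be a spectral bundle for $\delta$, and let $s\in G$.
\begin{enumerate}
\item The union of the $D_V$, over the open sets $V\ni s$, is dense in $D_s$.
\item $R_s=B_sB=D_sB$.
\item $\delta$ is locally saturated.
\end{enumerate}
\end{lem}

\begin{proof}
The union in (i) is a subspace, and by polarisation it is enough to approximate
$a=f(s)f(s)^*$ for a continuous section $f$. The function
$t\mapsto f(t)f(t)^*\in D_t$ is norm continuous. So for $t$ near $s$ the image
of $a$ in $B_e/D_t$ has norm less than $\varepsilon$, and
$(a-\varepsilon)_+\in D_t$. This proves (i).

We have $B_sB=D_sB\subset R_s$ because $B_s=D_sB_s$. Also $B_eB=B$, since an
approximate identity of $B_e$ acts as one on $C_c(\B)$. Let $y\in M_s$, let $V$
be an open neighbourhood of $e$, and let $a\in D_{V\inv}$. For $t\in sV$ we have
$a\in D_{t\inv s}$, and hence
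\begin{equation}\label{push}
B_taB\subset B_tB_{t\inv s}B\subset B_sB.
\end{equation}
Let $f\in C_c(\B)$ have support in $V$, and choose $\omega$ in the Fourier
algebra $A(G)$ which is $1$ on $s\supp f$ and vanishes off $sV$. The bounded map
$(\iota\otimes\omega)\circ\delta$ multiplies $M_t$ by $\omega(t)$. It therefore
fixes $y\int f$, and sends $\int g$ to $\int\omega g$ for $g\in C_c(\B)$. Since
$y\int f\in B$ is a norm limit of integrals $\int g_n$, it is also the limit of
$\int\omega g_n$. Now \eqref{push} gives $y(\int f)ab\in B_sB$ for $b\in B$.
Concentrating $f$ at $e$, we get $ya'ab\in B_sB$ for all $a'\in B_e$. By (i),
the elements $a'ab$ span a dense subspace of $B$ as $V$ varies. So
$yB\subset B_sB$, which proves (ii).

Part (iii) follows from (i) and the inclusions $D_VB\subset R_V$.
\end{proof}

\section{Fell bundles from multipliers of a bimodule}

For $b\in B^{**}$ and $\xi\in L^2(G)$, let $b\otimes\xi\colon H\to L^2(G,H)$ be
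the operator $h\mapsto bh\otimes\xi$. Let $\E=B\otimes L^2(G)$ be the closed
span of those with $b\in B$. The nondegeneracy of $\delta$ and the relation
$C_0(G)\rho(C_c(G))=1\otimes\K(L^2(G))$ give
\begin{equation}\label{basic}
j(B)(1\otimes L^2(G))=\E,\qquad C\rho(C_c(G))=B\otimes\K(L^2(G))=\E\E^*.
\end{equation}
The multiplier bimodule of $\E$, in the sense of \cite{er}, is
\[
M(\E)=\{S\in\cL(H,L^2(G,H)):SB\subset\E,\ S^*\E\subset B\}.
\]
Both $\E$ and $M(\E)$ are stable under left multiplication by $C$ and by the
$\rho_s$, and $M(\E)^*M(\E)\subset M(B)$. For $\zeta\in\E$ the function
$s\mapsto\rho_s\zeta$ is norm continuous.

All these operators lie in corners of $N=B^{**}\wtimes\cL(K)$, where
$K=\mathbb C\oplus L^2(G)$. Let $w$ be the unitary on $H\otimes K\otimes H_G$
which is the identity on the summand $H\otimes H_G$, and is given on
$L^2(G,H\otimes H_G)$ by $(w\zeta)(t)=(1\otimes t)\zeta(t)$. We say that
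$x\in N$ has \emph{degree} $s$ if
\[
w^*(\delta\otimes_*\iota)(x)w=x\otimes s,
\]
where $\otimes_*$ indicates that the factor $W^*(G)$ is moved to the last place.
The left side is a normal homomorphism in $x$. So degrees multiply, adjoints
have inverse degrees, and the elements of a given degree form a $\sigma$-weakly
closed subspace.

An element $x$ of the corner $B^{**}$ has degree $s$ when
$\delta(x)=x\otimes s$. Elements of $C_0(G)$ have degree $e$. So do those of
$j(B^{**})$, by the coaction identity and the relation
$w(1\otimes\lambda_s\otimes1)w^*=1\otimes\lambda_s\otimes s$. Since
$w^*(\rho_s\otimes1)w=\rho_s\otimes s$, the unitary $\rho_s$ has degree $s$.
Finally, if $\delta(y(t))=y(t)\otimes t$ for all $t$, then $S_y$ has degree $e$.
Indeed, after slicing with $\psi\in L^2(G)$, this is the identity
$\delta(\int\bar\psi y)=\int\overline{\psi(t)}\,y(t)\otimes t\,dt$.

\begin{lem}\label{slice}
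Let $S\colon H\to L^2(G,H)$ be an element of $N$ of degree $e$, let
$\psi\in C_c(G)$, and put $b=(1\otimes\psi)^*S\in B^{**}$. Then for
$\zeta\in L^2(G,H)$,
\[
(j(b)^*\zeta)(s)=\Delta(s)^{-1/2}S^*\psi\rho_s\zeta.
\]
\end{lem}

\begin{proof}
We have $\delta(b)=(1\otimes\psi\otimes1)^*w(S\otimes1)$. Apply $\lambda$ in the
last factor and take adjoints. We find that $j(b)^*\zeta$ is obtained by
applying $S^*$, in the variable $t$, to the function
$(t,s)\mapsto\psi(t)\zeta(ts)=\Delta(s)^{-1/2}(\psi\rho_s\zeta)(t)$.
\end{proof}

\begin{defn}
A \emph{spectral module} for $\delta$ is a norm closed subspace $X$ of $M(\E)$,
consisting of elements of degree $e$, such that
\[
CX\subset X,\qquad XX^*\subset C,\qquad X^*\E=B.
\]
\end{defn}

Since $S=\lim_n(SS^*)^{1/n}S$, a spectral module satisfies $X=CX=j(B)X$. Up to
taking adjoints, these are concrete Hilbert modules of the kind introduced by
Meyer \cite{mey}, whose theory was carried over to quantum groups by Buss
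\cite{bus:fix}. For abelian $G$, the formula for the fibres in the next theorem
comes from \cite{exe:spectral,bm}.

\begin{thm}\label{bundles}
For a spectral bundle $\B$, let $X(\B)$ be the closure of
$\{S_f:f\in C_c(\B)\}$. Then $\B\mapsto X(\B)$ is a bijection from the spectral
bundles for $\delta$ onto the spectral modules. The bundle corresponding to $X$
has fibres $B_s=X^*\rho_sX$, and the sections $s\mapsto S^*\rho_sT$ are
continuous for $S,T\in X$.
\end{thm}

\begin{proof}
Let $\B$ be a spectral bundle and $X=X(\B)$. Each $S_f$ has degree $e$. For
$b\in B$, the operator $S_fb$ is given by a function in $C_c(G,B)$, and
$(b\otimes\xi)^*S_f=b^*\int\bar\xi f$ for $\xi\in C_c(G)$. Hence $X\subset M(\E)$
and $X^*\E=B$, while $CX\subset X$ by \eqref{conv}. The operator $S_fS_g^*$ has
integral kernel $f(t)g(r)^*$. By a partition of unity in $r$, the function
$(s,r)\mapsto f(sr)g(r)^*\in B_s$ is a uniform limit, with supports in a fixed
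compact set, of sums of functions $h(s)\phi(r)$, where $h\in C_c(\B)$ and
$\phi\in C_c(G)$. The operator with kernel $h(tr\inv)\phi(r)$ is
$j(\int h)\Delta\phi\in C$. So $S_fS_g^*\in C$, and $X$ is a spectral module.
The sections $f^**g$ are continuous and their values span dense subspaces of the
fibres. So by \eqref{conv} and (B1), $\B$ is recovered from $X$ as stated.

Now let $X$ be any spectral module. The space $B_s=X^*\rho_sX$ consists of
multipliers of $B$ of degree $s$, so $B_s\subset M_s$. For $S,T,S',T'\in X$,
\begin{equation}\label{ops}
\begin{gathered}
(S^*\rho_sT)(S'^*\rho_tT')=\big(\hat\delta_s(S'T^*)S\big)^*\rho_{st}T',\\
(S^*\rho_sT)^*=T^*\rho_{s\inv}S.
\end{gathered}
\end{equation}
Thus $B_sB_t\subset B_{st}$ and $B_s^*=B_{s\inv}$. Let $\Gamma$ consist of the
finite sums $f(s)=\sum_iS_i^*\rho_sT_i$. For such $f$,
\[
f(s)f(s)^*=\sum_{i,k}S_i^*\hat\delta_s(T_iT_k^*)S_k
\]
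is norm continuous in $s$, so (B1) gives a Banach bundle $\B$. The map
$(S,s,T)\mapsto S^*\rho_sT$ from $X\times G\times X$ to $\B$ is jointly
continuous, so \eqref{ops} shows that $\B$ is a Fell bundle. The sections in
$\Gamma$ are strictly continuous as functions into $M(B)$, and therefore
$\B\to M(B)$ is strictly continuous. By (B2) and \eqref{basic}, the closure of
$\{\int f:f\in C_c(\B)\}$ is
\[
X^*\rho(C_c(G))X=X^*C\rho(C_c(G))X=X^*\E\E^*X=B.
\]
So $\B$ is a spectral bundle.

It remains to see that $X(\B)=X$. For $S,T\in X$ and $\phi,\psi\in C_c(G)$, put
\[
b=(1\otimes\psi)^*S,\qquad f(s)=\phi(s)\Delta(s)^{-1/2}S^*\psi\rho_sT.
\]
Lemma \ref{slice} says that $S_f=\phi\,j(b)^*T$. Since $C_0(G)X=X$, these
sections $f$ span a dense subspace of $C_c(\B)$. The elements $b$ have closed
span $(1\otimes L^2(G))^*j(B)X=\E^*X=B$. Hence $X(\B)=C_0(G)j(B)X=X$.
\end{proof}

\section{Landstad duality}

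\begin{thm}\label{duality}
For a coaction $\delta$ of a locally compact group $G$ on a $C^*$-algebra $B$,
the following conditions are equivalent\textup:
\begin{enumerate}
\item $\delta$ is dual to a partial action $\alpha$ of $G$ on a $C^*$-algebra
$A$\textup;
\item $\delta$ is locally saturated, and there is a partial representation $m$
of $G$ in $B^{**}$ such that
\begin{gather}
m_sm_s^*=p_s\quad\text{and}\quad m_sR_{s\inv}\subset B\quad\text{for }s\in G,
\label{m1}\\
\delta(m_s)=m_s\otimes s\quad\text{for }s\in G,\label{m2}\\
\lim_{s\to e}\|m_sb-b\|=0\quad\text{for }b\in B.\label{m3}
\end{gather}
\end{enumerate}
When they hold, $B$ is equivariantly isomorphic to $A\times_{\alpha,r}G$ if
$\delta$ is normal, and to $A\times_\alpha G$ if $\delta$ is maximal.
\end{thm}

\begin{rem}
If $G$ is discrete, then local saturation and \eqref{m3} are automatic, and the
spaces $B_s=M_s\cap B$ form a spectral bundle. By Lemma \ref{support}, $p_s$ is
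the identity of $D_s^{**}$. So \eqref{m1} and \eqref{m2} say that $m_sm_s^*=p_s$
and $m_sD_{s\inv}\subset B_s$ for all $s$, which is condition (ii) of
\cite[Theorem 4.1]{qr}. If instead $G$ is arbitrary and every $p_s=1$, then
local saturation is again automatic, and (ii) is Landstad's hypothesis.
\end{rem}

We say that $m$ \emph{implements} a spectral bundle $\B$ if the maps
$\alpha_s=\ad m_s\colon D_{s\inv}\to D_s$ form a partial action on $B_e$, and
$(a,s)\mapsto am_s$ is an isomorphism of $\B_\alpha$ onto $\B$.

\begin{proof}[Proof of Theorem \ref{duality}]
The last assertion follows from Proposition \ref{between}.

Assume (i), and let $F$ be an isomorphism of $\B_\alpha$ onto a spectral bundle.
We identify $a\in A$ with $F(a,e)$. By Lemma \ref{support}, $\delta$ is locally
saturated and $p_s$ is the projection onto $D_sH$. We construct $m$ much as in
\cite[\S3]{qr}. For $a,b\in D_{s\inv}$ we have
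$F(\alpha_s(a),s)^*F(\alpha_s(b),s)=a^*b$. So there is a partial isometry $m_s$
from $D_{s\inv}H$ onto $D_sH$ with $m_sa=F(\alpha_s(a),s)$, and \eqref{m1}
holds. If $\{e_i\}$ is an approximate identity for $D_s$, then $F(e_i,s)\to m_s$
strongly. This shows that $m_s\in B^{**}$, that \eqref{m2} holds, that
$m_s^*=m_{s\inv}$, and that $F(a,s)=am_s$ for $a\in D_s$. Taking iterated limits
in the formula for the product in $\B_\alpha$ gives
\[
m_sm_t=(m_sp_tm_s^*)m_{st}=p_sp_{st}m_{st}=p_sm_{st},
\]
because $\alpha_s(D_{s\inv}D_t)=D_sD_{st}$. So $m$ is a partial representation.
Finally, let $V$ be a neighbourhood of $e$, $a\in D_V$ and $b\in B$. For
$s\in V\inv$ we have $m_sab=F(\alpha_s(a),s)b$, which tends to $ab$ as $s\to e$.
Such elements $ab$ span a dense subspace of $B$, so \eqref{m3} holds.

Now assume (ii). We shall construct a spectral module, and prove that $m$
implements the corresponding bundle. Since
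$\|p_ub-b\|=\|(1-p_u)(b-m_ub)\|$, we have $p_ub\to b$ as $u\to e$. Taking
adjoints, $bp_u\to b$ and $bm_u\to b$. As $p_um_{ut}=m_um_t$,
\[
\|bm_{ut}-bm_t\|\le\|b-bp_u\|+\|bm_u-b\|.
\]
Thus $t\mapsto bm_t$ and $t\mapsto m_tb$ are norm continuous functions from $G$
to $B^{**}$ for each $b\in B$. For $\xi\in C_c(G)$ we may therefore define
$Q_\xi=S_{\xi m}$, so that
\[
(Q_\xi h)(t)=\xi(t)m_th.
\]
This operator has degree $e$, and $\|Q_\xi\|\le\|\xi\|_2$.

Call a pair $(b,\xi)\in B\times C_c(G)$ \emph{admissible} if $bp_t=b$ for all
$t\in\supp\xi$. For such a pair, put $q=\bigwedge_{t\in\supp\xi}p_t$. Since
$j(p_t)=p_t\otimes1$, and since $b^*\in R_t$ for $t\in\supp\xi$, we have
\begin{equation}\label{adm}
j(b)(q\otimes1)=j(b),\qquad bm_t\in B\quad\text{for }t\in\supp\xi.
\end{equation}
Let
\[
\cS=\{j(b)Q_\xi:(b,\xi)\text{ is admissible}\},\qquad X=C\cS.
\]
All elements of $X$ have degree $e$.

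\smallskip\noindent\emph{Step 1\textup: $\cS\subset M(\E)$.}
Let $(b,\xi)$ be admissible. For $x\in B$, the continuity of $t\mapsto m_tx$
shows that $Q_\xi x$ is a norm limit of finite sums of operators
$m_tx\otimes\eta$ with $t\in\supp\xi$. By \eqref{adm},
\[
j(b)(m_tx\otimes\eta)=j(bm_t)(x\otimes\lambda_t^*\eta)\in\E,
\]
so $j(b)Q_\xi B\subset\E$. For $\zeta\in\E$, the element $j(b)^*\zeta$ of $\E$
is fixed by $q\otimes1$. Applying finite rank projections on $L^2(G)$, we see
that it is a norm limit of finite sums of operators $x\otimes\eta$ with
$x=qx\in B$. Such $x$ lies in $R_t$ for $t\in\supp\xi$, so by \eqref{m1},
\[
Q_\xi^*(x\otimes\eta)=\int\overline{\xi(t)}\eta(t)m_t^*x\,dt\in B.
\]
Thus $(j(b)Q_\xi)^*\E\subset B$.

\smallskip\noindent\emph{Step 2\textup: $\cS\cS^*\subset C$.}
Let $(b,\xi)$ and $(c,\eta)$ be admissible. The operator $Q_\xi Q_\eta^*$ has
kernel
\[
\xi(t)\overline{\eta(r)}m_tm_r^*=\xi(t)\overline{\eta(r)}p_tm_{tr\inv}.
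\]
By \eqref{adm}, the factor $p_t$ can be dropped once we multiply on the left by
$j(b)$. Substituting $r=s\inv t$, we obtain
\[
j(b)Q_\xi Q_\eta^*j(c)^*=\int j(bm_s)\,\phi_s\,j(c)^*\,ds,
\]
where $\phi_s(r)=\xi(sr)\overline{\eta(r)}\Delta(r)$. The integrand is norm
continuous and has compact support, so it suffices to show that its values lie
in $C$. If $\phi_s\ne0$, choose $r$ with $\phi_s(r)\neq0$ and put $t=sr$. Then
$t\in\supp\xi$ and $r\in\supp\eta$, so $bm_t$ and $cm_r$ are in $B$, and
$bm_s=bp_tm_s=bm_tm_r^*$. Since $j(m_r)=m_r\otimes\lambda_r$,
\[
j(bm_s)\,\phi_s\,j(c)^*=j(bm_t)\,(\lambda_r^*\phi_s\lambda_r)\,j(cm_r)^*
\in j(B)C_0(G)j(B)=C.
\]
It follows also that $\cS\subset X$.

\smallskip\noindent\emph{Step 3\textup: $X^*\E=B$.}
By \eqref{open}, applied to the right ideal $X^*\E$, it is enough to show that a
vector $h\in H$ with $\cS h=\{0\}$ is zero. Let $(b,\xi)$ be admissible, and put
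$S=j(b)Q_\xi$ and $m(\xi)=\int\xi(t)m_t\,dt$. We apply Lemma \ref{slice} to
$Q_\xi$, a function $\psi$ equal to $1$ on $\supp\xi$, and the vector
$j(b)^*\zeta$. This gives
\[
\big(j(bm(\xi))^*\zeta\big)(s)=\Delta(s)^{-1/2}S^*\rho_s\zeta
\quad\text{for }\zeta\in L^2(G,H).
\]
The right side is orthogonal to $h$, so $j(bm(\xi))$ vanishes on
$h\otimes L^2(G)$. If $b^*\in R_V$ for a neighbourhood $V$ of $e$, we may
concentrate $\xi$ at $e$, and then $bm(\xi)\to b$ in norm. By local saturation
$j(B)$ vanishes on $h\otimes L^2(G)$. As $j|_B$ is nondegenerate, $h=0$.

\smallskip
So $X$ is a spectral module. Let $\B$ be the spectral bundle given by Theorem
\ref{bundles}, and put $A=B_e=X^*X$.

\smallskip\noindent\emph{Step 4\textup: $X^*Q_\eta\subset A$ for every
$\eta\in C_c(G)$.}
Consider the sections $f(t)=\phi(t)ag(t)$, where $g\in C_c(\B)$, and $a\in D_V$
and $\phi\in C_c(V)$ for some open set $V$. By Lemma \ref{support}(i) and (B2)
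they span a dense subspace of $C_c(\B)$, so the corresponding $S_f$ span a dense
subspace of $X(\B)=X$. Let $\{e_i\}$ be an approximate identity for $B$. Then
$j(e_i)S_g\to S_g$ in norm, and so
\[
S_f^*Q_\eta=S_g^*j(a^*)Q_{\bar\phi\eta}=\lim_iS_g^*j(e_ia^*)Q_{\bar\phi\eta}.
\]
Each pair $(e_ia^*,\bar\phi\eta)$ is admissible, so the limit lies in $X^*X$.

\smallskip\noindent\emph{Step 5\textup: $m$ implements $\B$.}
Let $S=j(b)Q_\xi$ with $(b,\xi)$ admissible. By \eqref{partrep},
\[
(\rho_sQ_\xi m_s^*h)(t)=(\rho_s\xi)(t)m_{ts}m_{s\inv}h=(\rho_s\xi)(t)p_{ts}m_th.
\]
This vanishes unless $ts\in\supp\xi$, so \eqref{adm} gives
$\rho_sSm_s^*=j(b)Q_{\rho_s\xi}$. By Step 4, for $T\in X$ the function
\[
s\mapsto(T^*\rho_sS)m_s^*=T^*j(b)Q_{\rho_s\xi}
\]
takes values in $A$, and it is norm continuous. Since $B_s=X^*\rho_s\cS$, every
continuous section can be approximated within $\varepsilon$, near any given
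point, by a sum of sections $T^*\rho_sS$. Therefore
\begin{equation}\label{cts}
s\mapsto f(s)m_s^*\text{ is in }C(G,A)\text{ for every continuous section }f
\text{ of }\B.
\end{equation}
Applying this to $s\mapsto f(s\inv)^*$ shows that $s\mapsto m_s^*f(s)$ is in
$C(G,A)$ too.

We now have $B_sm_s^*=D_sB_sm_s^*\subset D_s$, and hence
$B_s=B_sp_{s\inv}\subset D_sm_s$. On the other hand
$D_sm_s=B_sB_{s\inv}m_{s\inv}^*\subset B_sA=B_s$. Taking adjoints, we conclude
that
\[
B_s=D_sm_s=m_sD_{s\inv}.
\]
So $\alpha_s=\ad m_s$ is an isomorphism of $D_{s\inv}$ onto $D_s$. As in
\cite{qr}, we have $\alpha_s(D_{s\inv}D_t)=B_sD_tB_s^*\subset D_{st}$, so that
the domain of $\alpha_s\alpha_t$ is contained in $D_{t\inv}D_{t\inv s\inv}$. For
$a$ in this ideal, $m_sm_ta=m_{st}p_{t\inv}a=m_{st}a$. Thus $\alpha_{st}$
extends $\alpha_s\alpha_t$.

Every point of $\B$ lies on a continuous section, so \eqref{cts} gives the
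second axiom for a partial action. For the third, suppose $(s_i,a_i)\to(s,a)$
with $a_i\in D_{s_i\inv}$ and $a\in D_{s\inv}$. Choose a continuous section $f$
with $f(s)=m_sa$. Then
\[
\|\alpha_{s_i}(a_i)-f(s_i)m_{s_i}^*\|=\|a_i-m_{s_i}^*f(s_i)\|\to0,
\]
so $\alpha_{s_i}(a_i)\to f(s)m_s^*=\alpha_s(a)$. Thus $\alpha$ is a partial
action. The bijection $(a,s)\mapsto am_s$ of $\B_\alpha$ onto $\B$ is linear and
isometric on fibres, and preserves products and adjoints by \eqref{partrep}. By
\eqref{cts} and the uniqueness in (B1), it is a homeomorphism. Now (i) follows
from Proposition \ref{between}.
\end{proof}

The first half of the proof shows that every realisation of $\B_\alpha$ as a
spectral bundle is implemented by some $m$. So the next result completes the
description of the partial actions to which $\delta$ is dual. Recall that the
\emph{restriction} of $\alpha$ to an ideal $J$ has the ideals
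$J\alpha_s(JD_{s\inv})$ as its ranges.

\begin{thm}\label{unique}
Suppose that $\delta$ and $m$ satisfy condition \textup{(ii)} of Theorem
\textup{\ref{duality}}, and let $\B$ and $(A,\alpha)$ be as constructed in its
proof. The spectral bundles implemented by $m$ are precisely the subbundles
$\{JB_sJ\}$ of $\B$, where $J$ is a closed ideal of $A$ with $JB=B$. The
corresponding partial action is the restriction of $\alpha$ to $J$.
\end{thm}

\begin{proof}
If $J$ is such an ideal, then $XJ\subset X$ is a spectral module. Its bundle is
the subbundle of $\B$ with fibres $JB_sJ=J\alpha_s(JD_{s\inv})m_s$. So it is
implemented by $m$, and gives the restriction of $\alpha$.

Conversely, let $m$ implement $\B'$, and put $X'=X(\B')$ and $J=B'_e$. Then
$JB=B$. The sections $f(t)=\xi(t)am_t$, with $V$ open, $a\in D'_V$ and
$\xi\in C_c(V)$, span a dense subspace of $C_c(\B')$. For these, and an
approximate identity $\{e_i\}$ of $B$,
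\[
S_f=\lim_ij(e_i)S_f=\lim_ij(e_ia)Q_\xi\in X.
\]
Thus $X'\subset X$ and $J\subset A$. For any $f\in C_c(\B')$ the function
$t\mapsto f(t)^*m_t$ is in $C_c(G,J)$, so
$S_f^*Q_\eta=\int\eta(t)f(t)^*m_t\,dt\in J$. Since $X=C\cS$, it follows that
$X'^*X\subset J$. Hence $JA=X'^*(X'X^*)X\subset X'^*X\subset J$, and the
$C^*$-subalgebra $J$ is an ideal of $A$. Finally,
\[
XJ=(XX'^*)X'\subset X'=X'J\subset XJ.
\]
So $X'=XJ$, and the result follows from Theorem \ref{bundles}.
\end{proof}

\section{Stabilised coactions}

Let $\K=\K(\ell^2)$. The \emph{stabilisation} of $\delta$ is the coaction
$\tilde\delta=\delta\otimes_*\iota$ on $\tilde B=B\otimes\K$, and we mark the
objects attached to it with a tilde. We take $\tilde H=H\otimes\ell^2$. The
space $\tilde M_s$ contains $M_s\otimes1$, and its elements have matrix entries
in $M_s$. Hence $\tilde R_s=R_s\otimes\K$ and $\tilde p_s=p_s\otimes1$, and
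$\tilde\delta$ is locally saturated if and only if $\delta$ is.

\begin{thm}\label{stable}
For a coaction $\delta$ of a second countable locally compact group $G$ on a
separable $C^*$-algebra $B$, the following conditions are equivalent\textup:
\begin{enumerate}
\item $\delta$ is locally saturated\textup;
\item $\tilde\delta$ is dual to a partial action of $G$\textup;
\item $\tilde\delta$ is dual to a Fell bundle over $G$.
\end{enumerate}
\end{thm}

Condition (i) does not provide any continuous families of elements of the $M_s$.
We choose measurable families instead, and get continuity from the regular
representation, as in the stabilisation trick of Packer and Raeburn \cite{pr}.
The use of Brown's stable isomorphism theorem to produce partial isometries is
modelled on \cite{exe:circle,exe:twist}.

\begin{lem}\label{select}
Under the hypotheses of the theorem, suppose that $\delta$ is locally saturated.
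Then there is a separable closed subspace $Z\subset M(\E)$ of elements of degree
$e$ such that $ZZ^*Z\subset Z$ and $Z^*ZB=B$, and such that the projection $P$
onto $ZH$ satisfies
\begin{equation}\label{Ps}
\rho_sP\rho_s^*S=Sp_s\quad\text{for }S\in Z,\ s\in G.
\end{equation}
\end{lem}

\begin{proof}
The unit ball $Y$ of $M(B)$ is a Polish space in the strict topology, and
$\{(t,y):y\in M_t\}$ is closed in $G\times Y$. Let $\{O_n\}$ be a countable base
for $Y$. The Jankov--von Neumann theorem says that a Borel subset of a product
of two Polish spaces has a universally measurable selector, defined on its
projection to the first factor, which is itself universally measurable
\cite[18.1, 21.10]{kec}. So there are Haar measurable functions
$y_n\colon G\to Y$ with $y_n(t)\in M_t\cap O_n$ when this set is nonempty, and
$y_n(t)=0$ otherwise. For each $t$, the $y_n(t)$ are strictly dense in the unit
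ball of $M_t$.

Let $\{\phi_k\}\subset C_c(G)$ be a sequence which is dense in $L^2(G)$, and put
$S_{nk}=S_{\phi_ky_n}$. These operators have degree $e$. They lie in $M(\E)$,
because for $b\in B$ the functions $t\mapsto y_n(t)b$ and $t\mapsto y_n(t)^*b$
are bounded and Bochner measurable. Let $Z$ be the closed span of the words
$T_1T_2^*T_3\cdots T_{2l}^*T_{2l+1}$, $l\ge0$, with each $T_i$ among the
$S_{nk}$. Then $Z$ is a separable space of elements of $M(\E)$ of degree $e$,
and $ZZ^*Z\subset Z$.

Suppose $Zh=\{0\}$. Then for almost all $t$ we have $y_n(t)h=0$ for every $n$,
so that $M_th=\{0\}$ and $p_{t\inv}h=0$. Local saturation implies that
$p_t\to1$ strongly as $t\to e$, and neighbourhoods of $e$ have positive measure.
So $h=0$. Thus $Z^*ZH=H$, and $Z^*ZB=B$ by \eqref{open}.

The function $t\mapsto p_t$ is strongly measurable, since $p_t$ is the range
projection of $\sum_n2^{-n}y_n(t)y_n(t)^*$. A vector $\zeta\in L^2(G,H)$ is
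orthogonal to $ZH$ if and only if every $S_{nk}^*\zeta=0$. This means that
$y_n(t)^*\zeta(t)=0$ almost everywhere for each $n$, or equivalently that
$p_t\zeta(t)=0$ almost everywhere. Therefore
\[
(P\zeta)(t)=p_t\zeta(t),\qquad(\rho_sP\rho_s^*\zeta)(t)=p_{ts}\zeta(t).
\]
Now \eqref{shift} gives \eqref{Ps} for $S=S_{nk}$. It follows for all $S\in Z$,
because $p_s$ commutes with $Z^*Z\subset M_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{between}
and Lemma \ref{support}. Assume (i), and take $Z$ and $P$ from Lemma
\ref{select}. Put $\tilde Z=Z\otimes\K$ and $\tilde P=P\otimes1$.

Brown's theorem \cite[Lemma 2.5]{bro} says that if $L$ is a $\sigma$-unital
$C^*$-algebra and $p\in M(L)$ is a full projection, then $p\otimes1$ is
Murray--von Neumann equivalent to $1$ in $M(L\otimes\K)$. We apply it to both
diagonal projections of the separable linking algebra
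\[
L=\begin{pmatrix}Z^*Z&Z^*\\ Z&ZZ^*\end{pmatrix},
\]
which acts nondegenerately on $H\oplus ZH$. This gives an operator
$u\colon\tilde H\to L^2(G,\tilde H)$ with
\[
u^*u=1,\qquad uu^*=\tilde P,\qquad u\tilde Z^*\tilde Z=\tilde Z.
\]
Multiplying by an approximate identity for $\tilde Z^*\tilde Z$ exhibits $u$ as
a bounded strong limit of elements of $\tilde Z$. So $u$ has degree $e$, and
\begin{equation}\label{Pu}
\rho_s\tilde P\rho_s^*u=u\tilde p_s.
\end{equation}
Also $u\tilde B=\tilde Z\tilde B\subset\tilde\E$.

Define $m_s=u^*\rho_su\in\tilde B^{**}$. Then $m_e=1$ and $m_s^*=m_{s\inv}$, and
the adjoint of \eqref{Pu} gives
\[
m_sm_t=u^*(\rho_s\tilde P\rho_s^*)\rho_{st}u=\tilde p_sm_{st}.
\]
So $m$ is a partial representation with $m_sm_s^*=\tilde p_s$. Since $m_s$ has
degree $s$, \eqref{m2} holds. Since $ub\in\tilde\E$ for $b\in\tilde B$, so does
\eqref{m3}.

Finally, let $b\in\tilde R_{s\inv}$ and $\zeta=\rho_sub\in\tilde\E$. By
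\eqref{Pu} we have $\tilde P\zeta=\rho_su\tilde p_{s\inv}b=\zeta$. Apply
\eqref{open} to the closed right ideal $u\tilde B\tilde\E^*$ of
$\tilde\E\tilde\E^*=\tilde B\otimes\K(L^2(G))$, whose double dual acts
faithfully on $L^2(G,\tilde H)$. This shows that
$\zeta\tilde\E^*\subset u\tilde B\tilde\E^*$. Hence
$\zeta\in\zeta\tilde\E^*\tilde\E\subset u\tilde B$, and
$m_sb=u^*\zeta\in\tilde B$. Thus \eqref{m1} holds, and Theorem \ref{duality}
gives (ii).
\end{proof}

For ordinary actions we obtain a stable form of Landstad's theorem in which no
representation of $G$ is assumed.

\begin{cor}
Let $\delta$ be a normal coaction of a second countable locally compact group
$G$ on a separable $C^*$-algebra $B$. Then $\tilde\delta$ is isomorphic to the
dual coaction on a reduced crossed product by an ordinary action of $G$ if and
only if $M_sB=B$ for all $s\in G$.
\end{cor}

\begin{proof}
In an ordinary crossed product each $\tilde M_s$ contains a unitary, so $p_s=1$.
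Conversely, if every $p_s=1$, then $m$ in the preceding proof is a strictly
continuous unitary representation in $M(\tilde B)$ satisfying \eqref{m2}.
Landstad's theorem \cite[Theorem 3]{lan} now applies to the normal coaction
$\tilde\delta$.
\end{proof}

\section{Applications and examples}

\subsection*{(a) Arveson's spectral algebras}

Let $E=\{E_t\}_{t>0}$ be a product system, that is, a measurable family of
nonzero separable Hilbert spaces with an associative multiplication identifying
$E_s\otimes E_t$ with $E_{s+t}$. We recall some facts from \cite{arv}. Left
multiplication by $v\in E_t$ is an operator $\ell_v$ on
$L^2(E)=\int^\oplus E_t\,dt$, and is an isometry if $\|v\|=1$. For $f\in L^1(E)$
put $\ell(f)=\int\ell_{f(t)}\,dt$. The products $\ell_v\ell(f)$ and
$\ell(f')\ell(f)$ have the form $\ell(g)$, and the products $\ell_v^*\ell(f)$
and $\ell(f')^*\ell(f)$ have the form $\ell(g)+\ell(g')^*$. If $W$ is the closure
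of $\ell(L^1(E))$, the \emph{spectral algebra} is the separable $C^*$-algebra
$C^*(E)=WW^*$. Multiplication by the characters of $\R$ on $L^2(E)$ induces the
gauge action, which we view as a coaction of $\R$.

\begin{cor}
For every product system $E$ there is a partial action $\alpha$ of $\R$ on a
$C^*$-algebra $A$, and an isomorphism $C^*(E)\otimes\K\cong A\times_\alpha\R$
which carries the gauge action to the dual action.
\end{cor}

\begin{proof}
Let $B$ be the $C^*$-algebra generated by $W$, which is the closure of
$W+W^*+WW^*$. If $h\in H$ is orthogonal to $WH$, then
$\|\ell(f)h\|^2=\langle(\ell(g)+\ell(g')^*)h,h\rangle=0$ for every $f$. So $W$
and $W^*$ both annihilate $h$, and $h=0$. By \eqref{open}, $B=WB$. It follows
that $B=WBW^*=C^*(E)$, and that each $\ell_v$ is a multiplier of $B$. Clearly
$\ell_v\in M_t$ for $v\in E_t$.

If $f$ vanishes on $(0,a]$, then it is an $L^1$-limit of finite sums of sections
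$t\mapsto vg(t-a)$ with $v\in E_a$. So $\ell(f)B\subset R_a$, and
$\bigcup_{a>0}R_a$ spans a dense subspace of $B$. For $t<a$ and a unit vector
$v\in E_{a-t}$, we have $R_a=M_a\ell_v^*\ell_vB\subset R_t$. Thus
$R_a\subset R_{(-\infty,a)}$, and the coaction is locally saturated. Since $\R$
is amenable, the result follows from Theorem \ref{stable}.
\end{proof}

The argument makes no use of units, so it applies to product systems of every
type.

\subsection*{(b) Necessity of the hypotheses}

Let $G$ be any second countable locally compact group which is not discrete.

\begin{ex}\label{cantor}
Local saturation cannot be omitted from Theorem \ref{duality}. Let $F\subset G$
be a Borel set of positive measure, and let $B=\K(L^2(F))$. This is an invariant
corner for the dual coaction on $C_0(G)\times G=\K(L^2(G))$, which restricts to
\[
\delta(b)=v(b\otimes1)v^*,\quad\text{where }(v\zeta)(t)=t\zeta(t)
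\text{ for }\zeta\in L^2(F,H_G).
\]
Slicing with $\omega\in A(G)$, we see that $y\in M(B)=B^{**}=\cL(L^2(F))$ lies
in $M_s$ if and only if $y\lambda_s^*$ commutes with $L^\infty(G)$. So
$M_s=L^\infty(F\cap sF)\lambda_s$ and $p_s=\chi_{F\cap sF}$. The operators
$m_s=\chi_F\lambda_s\chi_F$ form a strictly continuous partial representation in
$M(B)$ which satisfies \eqref{m1}--\eqref{m3}.

Now take $F$ compact and nowhere dense. Such a set of positive measure is
obtained from a compact neighbourhood by removing small open sets around the
points of a dense sequence. Suppose $p_s\xi=\xi$ for all $s$ in an open
neighbourhood $V$ of $e$. Then $\lambda_s^*\xi\in L^2(F)$ for $s\in V$, so
$\phi*\xi\in L^2(F)$ for $\phi\in C_c(V\inv)$. This continuous function vanishes
on the dense open set $G\setminus F$, and is therefore zero. Concentrating
$\phi$ at $e$ gives $\xi=0$. Thus every $R_V=\{0\}$, and by Lemma \ref{support}
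neither $\delta$ nor $\tilde\delta$ is dual to any Fell bundle. For abelian
groups, examples of this kind are studied in \cite{mey,bm}.
\end{ex}

\begin{ex}
Proper ideals do occur in Theorem \ref{unique}. Take $F=G$ in Example
\ref{cantor}, so that $m=\lambda$ implements the bundle of the translation
action on $C_0(G)$. The ideal $J=C_0(G\setminus\{e\})$ satisfies $JB=B$, because
points have measure zero. So the same triple $(B,\delta,m)$ also arises from the
restriction of translation to $J$. This partial action is not global, although
every $m_s$ is unitary. For abelian groups, the bundles attached to open sets of
full measure appear in \cite{bm}.
\end{ex}

\begin{ex}
We cannot omit \eqref{m3} from Theorem \ref{duality}, or the separability of $B$
from Theorem \ref{stable}. Let $B$ be the group $C^*$-algebra of $G$ with the
discrete topology, with canonical unitaries $u_s$ and canonical trace $\tau$.
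Then $\delta(u_s)=u_s\otimes s$ defines a coaction of $G$ on $B$. Every $R_s=B$,
and $m=u$ satisfies \eqref{m1} and \eqref{m2}. Since
$(\tau\otimes\iota)\circ\delta=\tau(\cdot)1$, the trace vanishes on $M_s$ for
$s\ne e$. If $\delta$ or $\tilde\delta$ were dual to a partial action, Theorem
\ref{duality} would give unitaries in $\tilde M_s$ converging strictly to $1$ as
$s\to e$. Their top left entries $x_s\in M_s$ would converge to $1$ in norm,
contradicting $\tau(x_s)=0$ for $s\neq e$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{aba} F. Abadie, \emph{Enveloping actions and Takai duality for partial
actions}, J. Funct. Anal. \textbf{197} (2003), 14--67.

\bibitem{abf} F. Abadie, A. Buss and D. Ferraro, \emph{Morita enveloping Fell
bundles}, arXiv:1711.03013.

\bibitem{arv} W. Arveson, \emph{Continuous analogues of Fock space II: the
spectral $C^*$-algebra}, J. Funct. Anal. \textbf{90} (1990), 138--205.

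\bibitem{bro} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras of
$C^*$-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem{bus:int} A. Buss, \emph{Integrability of dual coactions on Fell bundle
$C^*$-algebras}, arXiv:0908.0559.

\bibitem{bus:fix} A. Buss, \emph{Generalized fixed point algebras for coactions
of locally compact quantum groups}, arXiv:1211.3266.

\bibitem{be} A. Buss and S. Echterhoff, \emph{Maximality of dual coactions on
sectional $C^*$-algebras of Fell bundles and applications}, arXiv:1507.01756.

\bibitem{bm} A. Buss and R. Meyer, \emph{Continuous spectral decompositions of
Abelian group actions on $C^*$-algebras}, J. Funct. Anal. \textbf{253} (2007),
482--514.

\bibitem{ekq} S. Echterhoff, S. Kaliszewski and J. Quigg, \emph{Maximal
coactions}, Internat. J. Math. \textbf{15} (2004), 47--61.

\bibitem{er} S. Echterhoff and I. Raeburn, \emph{Multipliers of imprimitivity
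bimodules and Morita equivalence of crossed products}, Math. Scand. \textbf{76}
(1995), 289--309.

\bibitem{exe:circle} R. Exel, \emph{Circle actions on $C^*$-algebras, partial
automorphisms, and a generalized Pimsner--Voiculescu exact sequence}, J. Funct.
Anal. \textbf{122} (1994), 361--401.

\bibitem{exe:twist} R. Exel, \emph{Twisted partial actions: a classification of
regular $C^*$-algebraic bundles}, Proc. London Math. Soc. \textbf{74} (1997),
417--443.

\bibitem{exe:spectral} R. Exel, \emph{Morita--Rieffel equivalence and spectral
theory for integrable automorphism groups of $C^*$-algebras}, J. Funct. Anal.
\textbf{172} (2000), 404--465.

\bibitem{exe:book} R. Exel, \emph{Partial dynamical systems, Fell bundles and
applications}, Math. Surveys Monogr., vol. 224, Amer. Math. Soc., 2017.

\bibitem{fd} J. M. G. Fell and R. S. Doran, \emph{Representations of
$*$-algebras, locally compact groups, and Banach $*$-algebraic bundles},
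vols. 1 and 2, Academic Press, 1988.

\bibitem{kq} S. Kaliszewski and J. Quigg, \emph{Landstad's characterization for
full crossed products}, New York J. Math. \textbf{13} (2007), 1--10.

\bibitem{kec} A. S. Kechris, \emph{Classical descriptive set theory}, Springer,
1995.

\bibitem{lan} M. B. Landstad, \emph{Duality theory for covariant systems},
Trans. Amer. Math. Soc. \textbf{248} (1979), 223--267.

\bibitem{mey} R. Meyer, \emph{Generalized fixed point algebras and
square-integrable group actions}, J. Funct. Anal. \textbf{186} (2001), 167--195.

\bibitem{pr} J. A. Packer and I. Raeburn, \emph{Twisted crossed products of
$C^*$-algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{106} (1989),
293--311.

\bibitem{qui} J. Quigg, \emph{Full and reduced $C^*$-coactions}, Math. Proc.
Cambridge Philos. Soc. \textbf{116} (1994), 435--450.

\bibitem{qr} J. Quigg and I. Raeburn, \emph{Characterisations of crossed
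products by partial actions}, J. Operator Theory \textbf{37} (1997), 311--340;
arXiv:funct-an/9604001.

\end{thebibliography}

\end{document}
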